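\documentclass[12pt,journal,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\T}{\mathcal{T}}
\newcommand{\dv}{\mathbf{d}}

\begin{document}

\title{A Short Proof that Two-Server PIR Yields Coded Caching with Private Demands and Caches}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper revisits a theorem of Gholami, Wan, Sun, Ji, and Caire: every two-server private information retrieval (PIR) scheme gives a coded caching scheme with private demands, and the caches are private too if the two queries are independent. We prove it by a reduction to caching without privacy. The possible answers of the second PIR server are regarded as the files of a new library, on which the ordinary Maddah-Ali--Niesen scheme is run with public requests. No new delivery scheme has to be analyzed, and one independence statement gives both kinds of privacy. The reduction also lowers the load when there are many users. As the original load calculation implicitly does, the proof takes the broadcast answers to have fixed length. For answers of variable length, we show that the demand-private tradeoff can still be approached, while the stated subpacketization can fail.
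\end{abstract}

\section{Introduction}
In coded caching, a server with $N$ files is connected by a shared link to $K$ users, each able to store $M$ files. The caches are filled in a \emph{placement} phase, before the demands are known. In the \emph{delivery} phase one broadcast, whose size in files is the \emph{load}, must satisfy all demands. Maddah-Ali and Niesen (MAN)~\cite{man} reached the load $\frac{K-t}{t+1}$ at $M=Nt/K$ by cutting each file into $\binom Kt$ pieces. The number of pieces is the \emph{subpacketization}. Yu, Maddah-Ali, and Avestimehr~\cite{yma} lowered the load for small libraries, and placement delivery arrays (PDAs)~\cite{pda} trade load for subpacketization.

\subsection{Private coded caching schemes}
The MAN scheme makes the demands public. Wan and Caire~\cite{wancaire} and Kamath~\cite{kamath} hid them among the demands of virtual users, at a high cost in subpacketization. Aravind, Sarvepalli, and Thangaraj~\cite{aravind} proved limits on subpacketization for two users and two files. Yan and Tuninetti~\cite{yantun} kept the MAN subpacketization by caching a secret linear combination of the files as a key. Recent work treats large caches~\cite{xu} and joint privacy of files and demands~\cite{fang}.

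Gholami \emph{et al.}~\cite{gholami} asked that the broadcast also hide how each cache was formed. Their main result \cite[Theorems 4 and 5]{gholami} replaces the key of~\cite{yantun} by an answer of an arbitrary two-server PIR scheme. Their proof \cite[Appendices A and B]{gholami} is the only one we know of. It defines multicast sums of PIR answers, checks their decodability and size, and bounds the two leakages by two chains of conditional mutual informations.

\subsection{Brief review of PIR and its use in caching}
PIR~\cite{chor} lets a client fetch a file from replicated servers, none of which learns its index. The least download was found by Sun and Jafar~\cite{sunjafar} and attained with short files by Tian, Sun, and Chen~\cite{tsc}. Querying one of two servers before the demand is known is the basis of offline/online PIR~\cite{ck}. Sums of PIR answers over a MAN placement appear in the product design of Zhang \emph{et al.}~\cite{zhang}, where privacy is against the servers.

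\subsection{Contributions}
\begin{itemize}
\item We derive \cite[Theorems 4 and 5]{gholami} together from the non-private MAN scheme, applied to a \emph{library of answers}. The three-line proof of the MAN scheme is included, and no other result is used. Treating every function that may be requested as a file is the structure-agnostic method of Wan \emph{et al.}~\cite{matrix}, where it costs memory proportional to the number of functions. Here it costs nothing, because each user can compute its share of the new library from its share of the old one.
\item One random choice, known to all users, supplies both the time-sharing parameters and the convex envelope. It preserves cache privacy, which splitting the files need not do.
\item The same reduction gives the PDA versions \cite[Corollaries 2 and 3]{gholami} and, for large $K$, a smaller load.
\item We show that the fixed-length convention cannot simply be dropped from the theorem, and we prove what we can without it.
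\end{itemize}
The basic scheme, once the reduction is unrolled, is the scheme of~\cite{gholami}. The observation that its broadcast depends only on the library and the second queries is also from there. Our contribution is the shorter derivation.

\subsection{Paper organization}
Section~\ref{sec:model} fixes the model. Section~\ref{sec:main} states and proves the theorem. Section~\ref{sec:var} and the appendices, on which that proof does not depend, concern answers of variable length. Section~\ref{sec:end} concludes.

\subsection{Notation convention}
We write $[a:b]=\{a,\dots,b\}$ and $[b]=[1:b]$. For a family $(x_j)_{j\in[K]}$, we write $x_{-k}=(x_j)_{j\ne k}$. Bitwise XOR is denoted by $\oplus$.

\section{System Model}\label{sec:model}
\subsection{Problem formulation}
We use the model of~\cite{gholami}. The library $W=(W_1,\dots,W_N)$ consists of independent uniform files of $F$ bits.

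\emph{Placement Phase.} The server draws metadata $(\mathscr M_1,\dots,\mathscr M_K)$ from some joint law, independently of $W$. The cache $Z_k$ of user $k$ consists of $\mathscr M_k$ and a function of $(W,\mathscr M_k)$. Memory is measured on average: $H(Z_k)\le MF$.

\emph{Delivery Phase.} The demand vector $\dv=(d_1,\dots,d_K)$ is uniform on $[N]^K$ and independent of the library and the metadata. The server broadcasts a message $X_\dv$ with $H(X_\dv)\le RF$, whose header describes its composition.\footnote{The server may toss coins at delivery. We need this only when the second PIR query is not determined by the first query and the demand. The proof in~\cite{gholami} needs it in the same case, since its metadata is the first query alone.} As in~\cite{gholami}, $F$ is large and the sizes of metadata and headers are neglected.

\emph{Decoding.} User $k$ must recover $W_{d_k}$ from its \emph{view} $(d_k,Z_k,X_\dv)$.

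\emph{Privacy.} The demands, respectively the caches, are private if for every $k\in[K]$,
\begin{align}
I(\dv;X_\dv\mid d_k,Z_k)&=0,\label{eq:dp}\\
I(\mathscr M_1,\dots,\mathscr M_K;X_\dv\mid d_k,Z_k)&=0.\label{eq:cp}
\end{align}
The conditioning fixes $d_k$ and $\mathscr M_k$. So \eqref{eq:dp} holds if the view is independent of $d_{-k}$, and \eqref{eq:cp} holds if it is independent of $\mathscr M_{-k}$.

\subsection{Review of the MAN scheme}
Given $t\in[0:K-1]$, the letter $\T$ ranges over the $t$-element subsets of $[K]$. What matters to us is that the MAN scheme assumes nothing about the number of files or their contents.

\begin{lemma}[MAN~\cite{man}]\label{lem:man}
Let $(V_q)_{q\in\mathcal Q}$ be any files, made of blocks $V_{q,\T}$ of one common length. Suppose that user $k$ knows $V_{q,\T}$ for all $q$ and all $\T\ni k$. For any public requests $q_1,\dots,q_K$, a broadcast of $\frac{K-t}{t+1}$ file lengths, determined by the files and the requests, delivers $V_{q_k}$ to each user $k$.
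\end{lemma}
\begin{proof}
Send $\bigoplus_{j\in\mathcal S}V_{q_j,\mathcal S\setminus\{j\}}$ for each $\mathcal S\subseteq[K]$ of size $t+1$. This takes $\binom K{t+1}/\binom Kt=\frac{K-t}{t+1}$ file lengths. If $k\notin\T$, then user $k$ knows every term of the sum for $\mathcal S=\T\cup\{k\}$ except $V_{q_k,\T}$.
\end{proof}

\subsection{Review of two-server PIR}
Two servers hold files $w=(w_1,\dots,w_N)$ of $B$ bits each. A client with a uniform demand $d\in[N]$ draws queries $P\in\mathcal P$ and $Q\in\mathcal Q$ from finite sets, with $(d,P,Q)$ independent of the files. The servers return strings $\gamma_1(P,w)$ and $\gamma_2(Q,w)$ of $R_{D_1}B$ and $R_{D_2}B$ bits. The functions $\gamma_1,\gamma_2$ need not be linear. From $(d,P,Q)$ and the two answers the client recovers $w_d$. Privacy means that $P$ is independent of $d$ and that $Q$ is independent of $d$.

Let $F'$ be the subpacketization of the scheme. Using the same queries on successive $B$-bit segments only lengthens the packets, so $B$ may be replaced by any multiple.

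\begin{definition}[\cite{gholami}]
The scheme has \emph{uniform demand and independent queries} (UDIQ) if, in addition, $P$ and $Q$ are independent.\footnote{In \cite[Definition 1]{gholami} the independence is written for each fixed demand, while the examples there verify it for a uniform demand. The first reading implies the second, because the laws of $P$ and of $Q$ do not depend on the demand. Thus both are covered.}
\end{definition}
All these conditions are symmetric in the two servers.

\section{Main Results}\label{sec:main}
\subsection{From PIR to private coded caching}

\begin{theorem}[{\cite[Theorems 4 and 5]{gholami}}]\label{thm:main}
Take a two-server PIR scheme for $N$ files with download costs $(R_{D_1},R_{D_2})$ and subpacketization $F'$. Let $\mu_1,\mu_2\ge0$ with $\mu_1+\mu_2=1$. For $K$ users, the lower convex envelope of $(0,N)$, $(N,0)$, and the memory-load points
\begin{equation}\label{eq:points}
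\left(\frac{Nt}{K}+\Big(1-\frac tK\Big)(\mu_1R_{D_1}+\mu_2R_{D_2}),\ (\mu_1R_{D_2}+\mu_2R_{D_1})\frac{K-t}{t+1}\right),
\end{equation}
$t\in[0:K-1]$, is achievable with private demands. The point indexed by $t$ is achieved with subpacketization $\binom KtF'$. If the PIR scheme is UDIQ, the caches are private as well.
\end{theorem}

\begin{proof}
First let $\mu_1=1$ and fix $t$. Cut each file into $\binom Kt$ blocks $W_{n,\T}$ of $B$ bits, and put $W^\T=(W_{1,\T},\dots,W_{N,\T})$. Give each user $k$ an independent copy $(d_k,P_k,Q_k)$ of $(d,P,Q)$. Since $P$ is independent of $d$, we can draw $P_k$ at placement, and draw $Q_k$ at delivery from its conditional law given $(d_k,P_k)$.

\emph{Placement.} Set $\mathscr M_k=P_k$. User $k$ stores $W^\T$ if $k\in\T$, and $\gamma_1(P_k,W^\T)$ otherwise. A fraction $t/K$ of the sets $\T$ contain $k$, so $M=\frac{Nt}K+(1-\frac tK)R_{D_1}$.

\emph{Delivery.} Define the \emph{library of answers}, with one file $V_q$ of $R_{D_2}F$ bits for each $q\in\mathcal Q$, by
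\[
V_{q,\T}=\gamma_2(q,W^\T).
\]
User $k$ can compute $V_{q,\T}$ for all $q$ and all $\T\ni k$. So the server announces $Q_1,\dots,Q_K$ and serves these requests by Lemma~\ref{lem:man}, at load $R_{D_2}\frac{K-t}{t+1}$. User $k$ obtains $V_{Q_k}$. It then has both PIR answers for every $W^\T$ that it did not store, and it recovers $W_{d_k}$.

\emph{Privacy.} The view of user $k$ is a function of $U=(W,d_k,P_k,Q_k)$ and $Q_{-k}$. The copies are independent of each other and of $W$, and each $Q_j$ is independent of $d_j$. Hence
\begin{equation}\label{eq:indep}
U,\quad Q_{-k},\quad d_{-k}\quad\text{are mutually independent.}
\end{equation}
So the view is independent of $d_{-k}$, which gives \eqref{eq:dp}. Under UDIQ each $Q_j$ is also independent of $P_j$. Then \eqref{eq:indep} holds with $P_{-k}$ in place of $d_{-k}$, which gives \eqref{eq:cp}.

\emph{The remaining points.} Exchanging the servers gives the case $\mu_2=1$. Broadcasting or caching the whole library gives $(0,N)$ or $(N,0)$, with both kinds of privacy. Every claimed point is a convex combination of these. Before placement, pick one of the schemes at random with the corresponding weights, and record the choice in every user's metadata. Memory and load become the weighted averages, up to the constant number of bits describing the choice. Since $Z_k$ determines the choice, the left sides of \eqref{eq:dp} and \eqref{eq:cp} also become weighted averages, so privacy is kept. A point in \eqref{eq:points} uses only the two schemes with that $t$, and both cut a file into $\binom KtF'$ packets.
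\end{proof}

\begin{remark}[Collusion]
The variable $U$ contains the whole library, and the triples of any other users may be moved into it. So the same argument protects the remaining users against any coalition, even one that knows all the files.
\end{remark}

\begin{remark}[Why the choice is random]
The parameters $\mu_1,\mu_2$ are obtained in~\cite{gholami} by an unspecified time sharing. Splitting the files between two independent runs $(P,Q)$ and $(P',Q')$ for the same demand is not safe. The user would cache $(P,Q')$, and the server would announce $(Q,P')$. Each of these pairs has independent entries, so cache privacy would make all four queries independent. If $N\ge2$ and the queries of a run determine its demand, this is impossible, because both runs determine the same $d$.
\end{remark}

\subsection{Other delivery schemes}
The proof uses two features of the MAN scheme. A user stores the same block positions of every file, and delivery works whatever the files contain. Any scheme with these features can replace Lemma~\ref{lem:man}.

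\begin{corollary}\label{cor:other}
The following points are achievable with private demands, and also with private caches under UDIQ.
\begin{enumerate}
\item Given a PDA scheme with memory $M_1$, load $R_1$, and subpacketization $F''$: the point \eqref{eq:points} with $M_1/N$ in place of $t/K$ and $R_1$ in place of $\frac{K-t}{t+1}$, with subpacketization $F'F''$ \cite[Corollaries 2 and 3]{gholami}.
\item For $t\in[0:K-1]$ and $n=\min\{|\mathcal Q|,K\}$, with subpacketization $\binom KtF'$:
\[
\left(\frac{Nt}K+\Big(1-\frac tK\Big)R_{D_1},\ R_{D_2}\,\frac{\binom K{t+1}-\binom{K-n}{t+1}}{\binom Kt}\right).
\]
\end{enumerate}
\end{corollary}
\begin{proof}
A PDA scheme~\cite{pda} has both features, and neither its cached fraction nor its load depends on the number of files. For the second part, use the delivery of~\cite{yma}. With the MAN placement, it serves any public requests for $|\mathcal Q|$ files, without error for all file contents, at load at most $\big(\binom K{t+1}-\binom{K-n}{t+1}\big)/\binom Kt$.
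\end{proof}
The second part improves on \eqref{eq:points} with $\mu_1=1$ when $K>|\mathcal Q|+t$ and $R_{D_2}>0$.

\begin{example}[$N=3$]
The three-file scheme in \cite[Appendix C]{gholami} can be written as follows. The query $P$ is uniform on $[3]$, and $P+Q+d\equiv0\pmod 3$. The first answer is the XOR of the two files other than $w_P$, and the second is $w_Q$. The scheme is UDIQ, and its library of answers is the original library. Delivery is therefore ordinary caching with the public requests $Q_1,\dots,Q_K$. For $K=5$ and $t=1$, Theorem~\ref{thm:main} gives $(M,R)=(7/5,2)$ and Corollary~\ref{cor:other} gives $(7/5,9/5)$.
\end{example}

\section{PIR Answers of Variable Length}\label{sec:var}
In~\cite{gholami}, download costs are described both as lengths and as entropies, and the theorem is also applied to a scheme in which one server sometimes returns nothing. For the answers that are cached this makes no difference, since the memory constraint involves only their entropy. For the answers that are broadcast it matters. A sum of $t+1$ answers is as long as the longest of them, whereas \cite[Appendix A]{gholami} charges it the cost of one average answer. With average costs, the demand-private tradeoff still holds in the limit, as proved in Appendix~\ref{app:limit}.

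\begin{proposition}\label{prop:limit}
Allow answers of any length, and assume only that the entropy of answer $s$, given its query, is at most $R_{D_s}B$ for $s=1,2$. For every $\varepsilon>0$, each memory-load point of Theorem~\ref{thm:main} is achievable to within $\varepsilon$ with private demands.
\end{proposition}

The subpacketization claim does not extend. Take the two-file scheme of~\cite{tsc}, with its servers in the following order. The query $P$ is uniform on $\{1,2\}$, and the first answer is $w_P$. The query $Q$ says whether $P=d$. The second answer is empty if so, and is $w_1\oplus w_2$ otherwise. This scheme is UDIQ, with average costs $(1,1/2)$ and $F'=1$. For $K=2$, $t=1$, and $\mu_1=1$, formula \eqref{eq:points} would give $(3/2,1/4)$ with subpacketization $2$. The construction actually has load $3/8$, and Appendix~\ref{app:no} shows that changing the construction does not help.

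\begin{proposition}\label{prop:no}
Let $N=K=2$, and let each file be two symbols of a finite field $\mathbb F$. Let the metadata and the header be independent of the files, be free of cost, and specify the functions of the files that are stored and sent. Assume that these functions are linear, or that they are arbitrary and $|\mathbb F|$ is prime. Then no scheme with private demands achieves $(M,R)=(3/2,1/4)$.
\end{proposition}

We do not know whether Proposition~\ref{prop:limit} holds with private caches for every UDIQ scheme with variable-length answers. Neither our argument nor that of~\cite{gholami} shows this. Padding the broadcast answers to their maximum length gives both kinds of privacy, at the load corresponding to that length.

\section{Conclusion}\label{sec:end}
The passage from two-server PIR to private coded caching is ordinary coded caching on the library of second answers. The requests to that library can be announced, since they are what the second server is allowed to see. The memory and load come from the MAN scheme, and both privacy guarantees come from the single statement \eqref{eq:indep}.

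\appendices
\section{Proof of Proposition~\ref{prop:limit}}\label{app:limit}
Use one query pair on $\ell$ segments of $B$ bits, and encode each server's answer by a Shannon prefix code for its law given the query. The mean length of answer $s$ is at most $\ell R_{D_s}B+1$. Now concatenate $m$ such runs, with queries that are independent given the demand. This is a PIR scheme for files of $m\ell B$ bits, because the law of each server's queries still does not depend on the demand.

The length $L$ of its second answer is a sum of $m$ bounded i.i.d.\ variables. For any $t+1$ variables $L_j$ with this law, and for fixed $\ell$,
\[
\mathbb E\max_jL_j\le\mathbb EL+\sum_j\mathbb E|L_j-\mathbb EL|\le\mathbb EL+(t+1)\sqrt{\operatorname{Var}L}=\mathbb EL+O(\sqrt m).
\]
The same holds for the first answer. Repeat the proof of Theorem~\ref{thm:main}, padding the terms of each XOR with zeros to the longest one and sending that length. Decoding is unaffected, as the codes are prefix-free. The broadcast is still a function of $W$ and $Q_1,\dots,Q_K$, so \eqref{eq:indep} still gives demand privacy. The queries and the Shannon codes add $O(1/\ell)$ to the memory and load, uniformly in $m$. The padding and the lengths add a term that vanishes as $m\to\infty$. Choose $\ell$ large, and then $m$. \hfill$\square$

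\section{Proof of Proposition~\ref{prop:no}}\label{app:no}
Suppose that such a scheme exists. Fix the metadata and the server's coins. The cache contents $Z_1,Z_2$ and the payload $X_{ij}$ for demands $(i,j)$ are then functions of $(W_1,W_2)$. Entropies below are taken over the files and measured in symbols.

For all $j,j'$, the triple $(Z_1,X_{1j},X_{2j'})$ determines both files, so
\[
H(Z_1)+H(X_{1j})+H(X_{2j'})\ge4.
\]
The average of the left side, over $j,j'$ and the randomness we fixed, is at most $3+\frac12+\frac12=4$. So equality holds almost surely, and likewise for user $2$. It follows that $v=H(X_{ij})$ depends on neither $i$ nor $j$, that $H(Z_1)=H(Z_2)=4-2v$, and that $v$ has mean $1/2$.

The number $v$ is an integer. In the linear case it is a rank. In the prime case, equality makes $Z_1,X_{11},X_{21}$ independent. Their triple is then uniform on a product set of size $|\mathbb F|^4$, so $X_{11}$ is uniform on a set whose size divides $|\mathbb F|^4$. Also $v\ne2$, since with empty caches $X_{12}$ would have to determine both files. Hence $v=1$ with probability $1/2$.

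It remains to show that the case $v=1$ leaks a demand; for linear schemes this is the impossibility of $(M,R)=(1,1/2)$ proved in~\cite{aravind}. Here $H(Z_k,X_{ij})\le3$, so
\[
H(Z_k,X_{ij}\mid W_1)\le1\ \text{ if user $k$ requests $W_1$},\qquad
H(Z_k,X_{ij}\mid W_1)=2\ \text{ otherwise}.
\]
Together with $v=1$, these relations give $H(Z_k\mid W_1)=1$. For demands $(1,2)$, the first relation shows that $X_{12}$ is a function of $(Z_1,W_1)$. The second then gives $H(X_{12}\mid W_1)=1$ and $H(Z_1,Z_2\mid W_1)=2$. For demands $(1,1)$, submodularity gives
\[
H(X_{11}\mid W_1)\le H(Z_1,X_{11}\mid W_1)+H(Z_2,X_{11}\mid W_1)-H(Z_1,Z_2,X_{11}\mid W_1)\le0.
\]
Thus $X_{12}$ depends on $W_2$ and $X_{11}$ does not. User $1$ recognizes the case $v=1$ from its own metadata. In that case, if $d_1=1$, it learns $d_2$ from the header, contrary to \eqref{eq:dp}. \hfill$\square$

\end{document}
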